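# The Isotropic Radius of Zonoids: Antisymmetry of Determinants and Gale Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the circumradius of an $n$-dimensional zonoid whose covariance matrix is the identity. For general symmetric convex bodies this radius can be of order $n$, and it is an open problem whether for zonoids it is always of order $\sqrt n$. Our main result is the bound $C\,n\log\log n/\log n$ for every zonoid. To our knowledge it is the first bound that is $o(n)$. A second result bounds the covariance matrix of a zonotope from below in terms of its generators. It gives the radius bound $\sqrt{m+2n}$ for $m$ generators, and so solves the problem for zonotopes with $O(n)$ generators. We do not reach the order $\sqrt n$ for all zonoids.

AMS Subject Classification (2020): 52A21, 52A23, 52A40, 52B35

Keywords: zonoid, isotropic position, $\psi_2$-estimate, random determinant, Gale diagram.

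## 1 Introduction

We compare the largest value of a linear functional on a zonoid with its standard deviation on that zonoid.

The comparison has two motivations. The first is the study of sub-Gaussian behavior. Paouris [9] proved that every zonoid has a direction in which its marginal is sub-Gaussian with an absolute constant. As far as we know, it is undecided whether this holds in all directions. If it does, then every isotropic zonoid has radius $O(\sqrt n)$, and this consequence is also undecided.

The second motivation is geometric. A symmetric body has radius of order $n$ when, in some direction, its volume gathers near a central hyperplane as tightly as that of a double cone. We show that Minkowski sums of segments cannot behave in this way in high dimensions.

### Basic Setting

A *zonotope* with $m$ generators is a set
$$Z=\sum_{j=1}^m[-v_j,v_j],$$
where $v_1,\dots,v_m$ span $\mathbb R^n$. A *zonoid* is a convex body that is a Hausdorff limit of zonotopes.

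Let $K$ be an origin-symmetric convex body with volume $|K|$ and support function $h_K$. We set
$$\sigma_K^2(u)=\frac1{|K|}\int_K\langle u,z\rangle^2\,dz,\qquad r(K)=\max_{u\ne0}\frac{h_K(u)}{\sigma_K(u)}.$$
The *isotropic radius* $r(K)$ is a linear invariant. It equals the circumradius of $K$ when the covariance matrix of $K$ is the identity. It is $\sqrt{n+2}$ for the ball and $\sqrt{3n}$ for the cube. In general
$$\sqrt n\le r(K)\le\sqrt{(n+1)(n+2)/2},\tag{1}$$
and double cones attain the upper bound.

### The Radius of an Arbitrary Zonoid

Our main result improves the order of the upper bound in (1).

**Theorem 1.1.** *There is an absolute constant $C_1$ such that every zonoid $Z\subset\mathbb R^n$, $n\ge3$, satisfies*
$$r(Z)\le C_1\,\frac{n\log\log n}{\log n}.$$

### Covariance via Generators

For an $n$-element set $B\subseteq\{1,\dots,m\}$, let $D_B=|\det(v_i)_{i\in B}|$. Define
$$D=\sum_BD_B,\qquad \ell_j=\frac1D\sum_{B\ni j}D_B.$$
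Thus $0\le \ell_j\le1$ and $\sum_j\ell_j=n$.

**Theorem 1.2.** *For every zonotope $Z\subset\mathbb R^n$ with $m$ generators and every $u\in\mathbb R^n$,*
$$\sigma_Z^2(u)\ge\sum_{j=1}^m\Big(1-\frac23\ell_j\Big)\langle u,v_j\rangle^2,\tag{2}$$
*with equality if $m\le n+1$. Consequently*
$$r(Z)\le\sqrt{m+2n}.\tag{3}$$

Parallelotopes give equality in (3). For $m=O(n)$, the bound (3) has the optimal order $\sqrt n$. Inequality (2) also shows that an orthogonal projection of the cube $[-1,1]^m$ has variance at least $1/3$, that of the cube itself, in every direction of its span.

### Earlier Work and Related Methodology

The bounds in (1) are classical; see [7, 5] and the monograph [2], which also surveys $\psi_2$-estimates. The closest earlier work is that of Paouris [9]. It uses a position in which a zonoid of volume one has diameter $O(\sqrt n)$. That position need not be isotropic, so the argument produces one good direction and does not bound $r(Z)$.

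Both of our proofs average over tuples of generators weighted by their determinants. They rely on the volume formula and the tilings of zonotopes [10, 1].

For Theorem 1.1 we view the signed square roots of the determinants as an alternating tensor. We then use the fact that contraction with a unit vector does not increase the norm of such a tensor, which is the Pauli bound on fermionic occupation numbers [3]. The remaining argument is of Cramér–Rao type, with the score replaced by the drift of a Metropolis step [6]. The idea of bounding a variance from below by showing that a drift changes slowly goes back at least to Ginibre [4].

For Theorem 1.2 we pass to Gale diagrams of $n+2$ generators, as in McMullen's treatment of zonotopes [8]. There we use the classical fact that the distance on the real line has negative type.

### Organization of the Paper

Section 2 fixes notation and collects elementary facts. Section 3 shows that the values of a typical facet normal on the generators are almost symmetrically distributed. Sections 4 and 5 prove Theorems 1.1 and 1.2. Section 6 gives three consequences, and Section 7 describes what remains open.

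## 2 Basic Notation and Definitions

### 2.1 Main Context and Notational Conventions

We write $y_+=\max(y,0)$ and $y_-=(-y)_+$. The letter $C$ denotes absolute constants.

The quantities $h_K$ and $\sigma_K$ are continuous in $K$. In Sections 2–4 we may therefore take $Z$ to be a zonotope, and fix $u$ such that $\langle u,v_j\rangle\ne0$ for all $j$. After changing the signs of generators and rescaling $u$, we have
$$a_j:=\langle u,v_j\rangle>0,\qquad h_Z(u)=\sum_ja_j=1.$$
We set $x_j=v_j/a_j$, so that $\langle u,x_j\rangle=1$. For a Lipschitz function $G$ we write $\partial_jG=\langle\nabla G,x_j\rangle$, which is defined almost everywhere.

### 2.2 The Exponential Measure

Let $V$ be the norm whose unit ball is $Z$. We use the probability density
$$\rho(z)=\frac{e^{-V(z)}}{n!\,|Z|},$$
and $\|\cdot\|_p$ denotes the norm of $L^p(\rho)$. Integration over the level sets of $V$ gives
$$\tau^2:=\int\langle u,z\rangle^2\rho(z)\,dz=(n+1)(n+2)\,\sigma_Z^2(u).\tag{4}$$

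Let $f_j=\partial_jV$. Since $h_Z(\nabla V)=1$ almost everywhere,
$$\sum_ja_j|f_j(z)|=1\quad\text{for a.e. }z.\tag{5}$$
Moreover $\int f_j\rho=-\int\partial_j\rho=0$, and therefore
$$\sum_ja_j\int(f_j)_+\,\rho=\sum_ja_j\int(f_j)_-\,\rho=\frac12.\tag{6}$$

### 2.3 Elementary Properties of Zonotopes

We use the volume formula $|Z|=2^nD$, valid in every dimension [10]. For an $(n-1)$-element set $A$ of indices, listed in increasing order, let
$$d(A,j)=\det\big((v_i)_{i\in A},v_j\big),\qquad h_A=\sum_j|d(A,j)|.$$
Then $\sum_Ah_A=nD$.

**Lemma 2.1.** *Choose $A$ with probability $h_A/(nD)$, and independently choose a uniform sign $\epsilon$. Then the vector*
$$\Big(\frac{\epsilon\,d(A,j)}{a_jh_A}\Big)_{j=1}^m$$
*has the same law as $(f_j)_{j=1}^m$ under $\rho$.*

*Proof.* Let $F$ be a facet of $Z$ with outer unit normal $\nu$. On the cone over $F$ we have $\nabla V=\nu/h_Z(\nu)$. The $\rho$-measure of this cone is $h_Z(\nu)\operatorname{vol}_{n-1}(F)/(n|Z|)$.

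The facet $F$ is a translate of the zonotope generated by the $v_i$ orthogonal to $\nu$. The volume formula in dimension $n-1$ thus gives
$$h_Z(\nu)\operatorname{vol}_{n-1}(F)=2^{n-1}\sum_Ah_A,$$
where the sum is over the sets $A$ whose vectors span $\nu^\perp$. Each such $A$ therefore contributes $h_A/(2nD)$ to the measure of the cone. For each of them, $\langle\nu,v_j\rangle/h_Z(\nu)=\pm d(A,j)/h_A$, with a sign that does not depend on $j$. The facet $-F$ gives the opposite sign. ∎

## 3 On the Near Symmetry of Facet Normals

Fix $z$ and regard $j\mapsto f_j(z)$ as a random variable, where $j$ has probability $a_j$. Its mean need not be small. For the cube and its main diagonal, the mean is $\pm1$. We show that the values much smaller than $n$ nevertheless contribute very little to the mean. Let
$$\varphi(y)=y\,(1-|y|)_+.$$

**Proposition 3.1.** *For every $\delta>0$,*
$$\Big\|\frac1\delta\sum_ja_j\,\varphi(\delta f_j)\Big\|_2\le\frac1{\sqrt{\delta n}}.$$

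### 3.1 An Inequality for Signed Square Roots

For real $y$ and $\omega$, let $[y]_\omega=\operatorname{sign}(y)\,|y|^{1/2+i\omega}$, with $[0]_\omega=0$.

**Lemma 3.1.** *For every $\omega\in\mathbb R$,*
$$\Big\|\sum_ja_j[f_j]_\omega\Big\|_2^2\le\frac1n.$$

*Proof.* The function $[\cdot]_\omega$ is odd, so
$$\Phi(j_1,\dots,j_n)=[\det(v_{j_1},\dots,v_{j_n})]_\omega$$
is alternating. As an element of $\Lambda^n\mathbb C^m$ it has squared norm $\sum_BD_B=D$.

Contraction with a unit vector $g\in\mathbb C^m$ does not increase the norm of an alternating tensor. Indeed, a unitary change of basis reduces this to the case of a coordinate vector, where contraction simply discards some of the coefficients. Hence
$$\sum_A\Big|\sum_jg_j\,[d(A,j)]_\omega\Big|^2\le D.\tag{7}$$

Take $g_j=a_j^{1/2-i\omega}$, which defines a unit vector. If $h_A>0$, then
$$\sum_jg_j\,[d(A,j)]_\omega=h_A^{1/2+i\omega}\sum_ja_j\Big[\frac{d(A,j)}{a_jh_A}\Big]_\omega.$$
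Divide (7) by $nD$ and apply Lemma 2.1. ∎

### 3.2 Proof of Proposition 3.1

Fourier inversion for the function $s\mapsto e^{s/2}(1-e^s)_+$ gives
$$\varphi(y)=\frac1{2\pi}\int_{\mathbb R}\frac{[y]_\omega\,d\omega}{(\frac12-i\omega)(\frac32-i\omega)}$$
for $y>0$. Both sides are odd, so the identity holds for all real $y$. The measure on the right has total variation at most
$$\frac1{2\pi}\int_{\mathbb R}\frac{d\omega}{\frac14+\omega^2}=1.$$
Since $[\delta y]_\omega=\delta^{1/2+i\omega}[y]_\omega$, Minkowski's inequality and Lemma 3.1 give $\|\sum_ja_j\varphi(\delta f_j)\|_2\le\sqrt{\delta/n}$. ∎

## 4 The Proof of Theorem 1.1

By (1) we may assume that $n$ is large. By (4) and the normalization $h_Z(u)=1$, it suffices to prove that
$$\tau\ge\frac{\log n}{C\log\log n}.\tag{8}$$
We construct a function $T$ whose $L^1$ norm is at least a multiple of $1/(2\tau+1)$, and then show that this norm is small. Subsection 4.2 contains the argument, and Subsections 4.3 and 4.4 supply the two estimates that it uses.

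### 4.1 Notation and Preliminary Observations

Fix $0<\delta\le1$ and $R\ge4$, to be specified later. Let $q(y)=(1-e^{-y})_+$, and define
$$\Delta_j^\pm(z)=V(z\pm\delta x_j)-V(z),\qquad T=\frac1\delta\sum_ja_j\big(q(\Delta_j^+)-q(\Delta_j^-)\big).$$
Let $M_j(z)=\min\{\rho(z),\rho(z+\delta x_j)\}$. Then
$$q(\Delta_j^+(z))\rho(z)=\rho(z)-M_j(z),\qquad q(\Delta_j^-(z))\rho(z)=\rho(z)-M_j(z-\delta x_j).$$
It follows that every bounded measurable $G$ satisfies
$$\int GT\rho=\sum_ja_j\int\frac{G(z+\delta x_j)-G(z)}{\delta}\,M_j(z)\,dz.\tag{9}$$

By the convexity of $V$, we have $M_j(z)\le\rho(z+tx_j)$ for $0\le t\le\delta$. If $G$ is also Lipschitz, (9) therefore gives
$$\Big|\int GT\rho\Big|\le\sum_ja_j\int|\partial_jG|\,\rho.\tag{10}$$

Finally, $\rho(z)-\rho(z+\delta x_j)=\int_0^\delta(f_j\rho)(z+tx_j)\,dt$ for almost every $z$, and similarly in the direction $-x_j$. Hence
$$\int q(\Delta_j^\pm)\,\rho\le\delta\int(f_j)_\pm\,\rho.\tag{11}$$

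### 4.2 The Essence of the Proof of Theorem 1.1

We first bound $\|T\|_1$ from below. Let $G(z)$ be $\langle u,z\rangle/(2\tau+1)$, truncated to $[-1,1]$. Since $\langle u,x_j\rangle=1$, the difference quotients in (9) are nonnegative. They equal $1/(2\tau+1)$ on the set $\{|\langle u,z\rangle|\le2\tau\}$, which has $\rho$-measure at least $3/4$. By (6) and (11),
$$\sum_ja_j\int(\rho-M_j)\le\frac\delta2\le\frac12.$$
Consequently
$$\|T\|_1\ge\int GT\rho\ge\frac1{4(2\tau+1)}.\tag{12}$$

To bound $\|T\|_1$ from above, we separate the large increments of $V$. Let
$$\chi(y)=\min\{1,(y/R-1)_+\},\qquad \Xi=q\chi,\qquad\theta=q\,(1-\chi),$$
and define
$$b=\frac1\delta\sum_ja_j\big(\Xi(\Delta_j^+)-\Xi(\Delta_j^-)\big),\qquad \Lambda=\frac1\delta\sum_ja_j\,\varphi(\delta f_j).$$
The function $b$ is bounded and Lipschitz. The next lemma, proved in Subsection 4.3, shows that it varies slowly along the generators.

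**Lemma 4.1.** *We have*
$$\sum_ka_k\int|\partial_kb|\,\rho\le\frac8R.$$

The difference $T-b$ is close to $\Lambda$ if the slopes of intermediate size carry little weight. We measure that weight by
$$w(\delta)=\sum_ja_j\int|f_j|\,\mathbf 1_{\{1/R\le\delta|f_j|\le R^2\}}\,\rho.$$
The following estimate is proved in Subsection 4.4.

**Proposition 4.1.** *We have*
$$\|T-b-\Lambda\|_1\le2w(\delta)+\frac8R.$$

We now set
$$R=(\log n)^2,\qquad K=\Big\lfloor\frac{\log n}{8\log R}\Big\rfloor.$$
For $1\le k\le K$, the quantity $w(R^{-4k})$ involves only the values $|f_j|\in[R^{4k-1},R^{4k+2}]$. These intervals are disjoint. By (5), we can thus choose $k$ so that $\delta=R^{-4k}$ satisfies $w(\delta)\le1/K$. This $\delta$ is at least $n^{-1/2}$, so Propositions 3.1 and 4.1 give
$$\varepsilon:=\|T-b\|_1\le\frac2K+\frac8R+n^{-1/4}\le C\,\frac{\log\log n}{\log n}.\tag{13}$$

Next, let $G$ be $\sqrt R\,b$, truncated to $[-1,1]$. Then $|b|\le Gb+R^{-1/2}$ everywhere. By (10) and Lemma 4.1, $|\int GT\rho|\le8R^{-1/2}$. Therefore
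$$\|b\|_1\le R^{-1/2}+\int GT\rho+\varepsilon\le9R^{-1/2}+\varepsilon,$$
and
$$\|T\|_1\le9R^{-1/2}+2\varepsilon\le C\,\frac{\log\log n}{\log n}.$$
Together with (12), this proves (8) for all large $n$. ∎

### 4.3 The Proof of Lemma 4.1

The function $\Xi$ vanishes on $(-\infty,R]$, and its Lipschitz constant is at most $e^{-R}+1/R\le2/R$. Applying (5) at $z$ and at $z\pm\delta x_j$, we obtain
$$\sum_ka_k|\partial_k\Delta_j^\pm|\le2\quad\text{a.e.}$$
Hence
$$\sum_ka_k|\partial_kb|\le\frac4{R\delta}\sum_ja_j\Big(\mathbf 1_{\{\Delta_j^+\ge R\}}+\mathbf 1_{\{\Delta_j^-\ge R\}}\Big)\quad\text{a.e.}$$
Since $\mathbf 1_{\{y\ge R\}}\le2q(y)$, equations (11) and (6) bound the $\rho$-integral of the right side by $8/R$. ∎

### 4.4 The Proof of Proposition 4.1

The proposition reduces to a statement about convex functions of one variable. Let $\psi(y)=y_+(1-y)_+$, so that $\varphi(y)=\psi(y)-\psi(-y)$.

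**Lemma 4.2.** *Let $U:\mathbb R\to\mathbb R$ be convex and tend to $+\infty$ at both ends. Let $g$ be its right derivative, and set $p=e^{-U}$ and $\Delta(t)=U(t+1)-U(t)$. Then*
$$\int|\theta(\Delta)-\psi(g)|\,p\le2W+\frac{8P}R,$$
*where*
$$W=\int g\,\mathbf 1_{\{1/R\le g\le R^2\}}\,p,\qquad P=\int g_+\,p=\max p.$$

#### 4.4.1 Proof of Lemma 4.2

Define
$$t_1=\inf\{t:g(t)\ge1/R\},\qquad t_2=\inf\{t:g(t)>R^2\},$$
so that $-\infty<t_1\le t_2\le+\infty$. By convexity, $\Delta$ is nondecreasing and $g(t)\le\Delta(t)\le g(t+1)$.

First let $t<t_1-1$. Then $\Delta(t)\le1/R$, so $\theta(\Delta(t))=q(\Delta(t))$. We have $|q(y)-q(y')|\le|y_+-y'_+|$ for all $y,y'$, and $|q(y)-\psi(y)|\le y_+^2$ for $y\le1$. Thus
$$|\theta(\Delta(t))-\psi(g(t))|\le g_+(t+1)-g_+(t)+\frac{g_+(t)}R.$$
The integral of $g_+(t+1)-g_+(t)$ over $t<t_1-1$ telescopes and is at most $1/R$. Since $p\le P$, this region contributes at most $2P/R$. If $t_1=\infty$, the proof is complete.

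Now let $t\ge t_1-1$. Here we estimate the two terms separately. The term with $\psi$ satisfies
$$\int_{t_1-1}^\infty\psi(g)\,p\le\frac PR+W.\tag{14}$$

For the term with $\theta$, we first use
$$\theta(\Delta(t))\,p(t)\le\big(p(t)-p(t+1)\big)_+\le\int_t^{t+1}g_+\,p.$$
It gives
$$\int_{t_1-1}^{t_2-1}\theta(\Delta)\,p\le\int_{t_1-1}^{t_2}g_+\,p\le\frac PR+W.\tag{15}$$

For $t>t_2-1$, the function $\theta(\Delta)$ vanishes outside the interval
$$J=\{t>t_2-1:\ 0<\Delta(t)<2R\}.$$
On $J$ we have $g(t)\le2R\le R^2/2$ and $g(t+1)\ge R^2$. Hence $\Delta'\ge R^2/2$ almost everywhere on $J$, and the length of $J$ is at most $4/R$. As $\theta\le1$, this interval contributes at most $4P/R$.

Adding the contributions $2P/R$, (14), (15) and $4P/R$ proves the lemma. ∎

#### 4.4.2 Deriving Proposition 4.1 from Lemma 4.2

Apply Lemma 4.2 to $U(t)=V(z\pm t\delta x_j)$, and integrate over the lines parallel to $x_j$. On almost every such line, $g=\pm\delta f_j$ almost everywhere. We obtain
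$$\frac1\delta\int\big|\theta(\Delta_j^\pm)-\psi(\pm\delta f_j)\big|\,\rho\le2\int|f_j|\,\mathbf 1_{\{1/R\le\pm\delta f_j\le R^2\}}\,\rho+\frac8R\int(f_j)_\pm\,\rho.$$
Since $q-\Xi=\theta$,
$$T-b-\Lambda=\frac1\delta\sum_ja_j\Big(\big[\theta(\Delta_j^+)-\psi(\delta f_j)\big]-\big[\theta(\Delta_j^-)-\psi(-\delta f_j)\big]\Big).$$
Sum the preceding inequality over both signs and over $j$ with weights $a_j$, and apply (6). ∎

## 5 The Proof of Theorem 1.2

Inequality (3) follows from (2). Indeed, $(1-\frac23\ell)^{-1}\le1+2\ell$ for $0\le\ell\le1$, so the Cauchy–Schwarz inequality gives
$$h_Z(u)^2=\Big(\sum_j|\langle u,v_j\rangle|\Big)^2\le\sigma_Z^2(u)\sum_j(1+2\ell_j)=(m+2n)\,\sigma_Z^2(u).$$
We prove (2) by writing the difference of its two sides as a sum of nonnegative terms, one for each set of $n+2$ generators.

### 5.1 Preliminary Notation and Observations

In this section $a_j=\langle u,v_j\rangle$, with no normalization. The case $m=n$ is immediate, so let $m>n$. By continuity we may assume that any $n$ generators are linearly independent.

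Choose heights $\xi_1,\dots,\xi_m\in\mathbb R$. For an $n$-element set $B$, let $y_B$ be the solution of $\langle y_B,v_i\rangle=\xi_i$, $i\in B$. For generic heights, all the numbers
$$\alpha_j(B)=\langle y_B,v_j\rangle-\xi_j,\qquad j\notin B,$$
are nonzero. Denote their signs by $\epsilon_j(B)$.

The parallelotopes
$$P_B=\sum_{j\notin B}\epsilon_j(B)\,v_j+\sum_{i\in B}[-v_i,v_i]$$
tile $Z$ [10, 1]. To see this, lift each generator to $(v_j,\xi_j)\in\mathbb R^{n+1}$. The lower facets of the lifted zonotope have the outer normals $(y_B,-1)$, and they project onto the sets $P_B$.

The tile $P_B$ has volume $2^nD_B$. Integrating over the tiles gives
$$D\,\sigma_Z^2(u)=\sum_BD_B\Big[\frac13\sum_{i\in B}a_i^2+\Big(\sum_{j\notin B}\epsilon_j(B)\,a_j\Big)^2\Big].$$
We expand the square and group the mixed terms according to the set $S=B\cup\{j,k\}$. This yields
$$\sigma_Z^2(u)=\sum_j\Big(1-\frac23\ell_j\Big)a_j^2+\frac1D\sum_{|S|=n+2}Q_S,\tag{16}$$
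where, with $B_{jk}=S\setminus\{j,k\}$,
$$Q_S=\sum_{\substack{j,k\in S\\ j\ne k}}D_{B_{jk}}\,\epsilon_j(B_{jk})\,\epsilon_k(B_{jk})\,a_ja_k.$$
If $m=n+1$, there are no such sets $S$, and equality holds in (2). It remains to show that $Q_S\ge0$.

### 5.2 Details of the Proof

Fix $S$. The linear relations among the vectors $(v_j)_{j\in S}$ form a two-dimensional space. A basis of this space defines the Gale vectors $c_j\in\mathbb R^2$, $j\in S$, which satisfy
$$\sum_{j\in S}\langle y,v_j\rangle\,c_j=0\quad\text{for all }y\in\mathbb R^n.\tag{17}$$
The maximal minors of a matrix are proportional, up to sign, to the complementary minors of a basis of its kernel. We may therefore scale the basis so that
$$|\det(c_j,c_k)|=D_{B_{jk}}\quad\text{for all }j\ne k\text{ in }S.$$

Let $\eta=-\sum_{i\in S}\xi_ic_i$. Taking $y=y_{B_{jk}}$ in (17), we obtain
$$\eta=\alpha_j(B_{jk})\,c_j+\alpha_k(B_{jk})\,c_k.\tag{18}$$
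Both coefficients are nonzero. Thus $\eta\neq0$, and $\eta$ is not parallel to any $c_j$.

Rotate the plane so that $\eta$ lies on the first coordinate axis. We can then write $c_j=\gamma_j(s_j,1)$ with $\gamma_j\ne0$. The second coordinate of (18) shows that
$$\epsilon_j(B_{jk})\,\epsilon_k(B_{jk})=-\operatorname{sign}(\gamma_j\gamma_k).$$
We also have $D_{B_{jk}}=|\gamma_j\gamma_k|\,|s_j-s_k|$. With $\beta_j=a_j\gamma_j$, it follows that
$$Q_S=-\sum_{j,k\in S}\beta_j\beta_k\,|s_j-s_k|.$$

The second coordinate of (17), with $y=u$, says that $\sum_{j\in S}\beta_j=0$. Substituting
$$|s_j-s_k|=\int_{\mathbb R}\big(\mathbf 1_{\{s_j\le t\}}-\mathbf 1_{\{s_k\le t\}}\big)^2\,dt,$$
we conclude that
$$Q_S=2\int_{\mathbb R}\Big(\sum_{j\in S:\ s_j\le t}\beta_j\Big)^2dt\ \ge\ 0.\tag{19}$$
This proves (2). ∎

## 6 Some Consequences

### 6.1 Sub-Gaussian Constants

Borell's lemma (see [2]) states that on a convex body, the normalized $L^p$ norm of a linear functional is at most $Cp$ times its $L^2$ norm, for $p\ge2$. The $L^p$ norm is also at most $r(Z)$ times the $L^2$ norm. The geometric mean of these two bounds gives the following.

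**Corollary 6.1.** *For every zonoid $Z\subset\mathbb R^n$, $n\ge3$, every $u$ and every $p\ge2$,*
$$\Big(\frac1{|Z|}\int_Z|\langle u,z\rangle|^p\,dz\Big)^{1/p}\le C\Big(\frac{n\log\log n}{\log n}\Big)^{1/2}\sqrt p\;\sigma_Z(u).$$
*For a zonotope with $m$ generators, the factor in front of $\sqrt p$ may be replaced by $Cm^{1/4}$.*

For general symmetric convex bodies, the best such factor has order $\sqrt n$.

### 6.2 Central Sections

An even log-concave probability density on the line with variance $\sigma^2$ is at most $1/(\sqrt2\,\sigma)$ at the origin (Hensley's inequality; see [7]). Applying this to the marginals of $Z$ gives the following.

**Corollary 6.2.** *For every zonoid $Z\subset\mathbb R^n$, $n\ge3$, and every unit vector $u$,*
$$h_Z(u)\operatorname{vol}_{n-1}(Z\cap u^\perp)\le C\,\frac{n\log\log n}{\log n}\,|Z|.$$

For a double cone with axis $u$, the left side equals $n/2$ times the volume.

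### 6.3 Small Perturbations

Talagrand [11] proved that for every zonoid $Z\subset\mathbb R^n$, $n\ge2$, and every $0<\epsilon<1$, there is a zonotope $Y$ with at most $C\epsilon^{-2}n\log n$ generators such that $Z\subseteq Y\subseteq(1+\epsilon)Z$. We combine this with (3).

**Corollary 6.3.** *For such $Z$ and $\epsilon$, there is a zonotope $Y$ with*
$$Z\subseteq Y\subseteq(1+\epsilon)Z\qquad\text{and}\qquad r(Y)\le\frac C\epsilon\sqrt{n\log n}.$$

This does not bound $r(Z)$ itself, because $Z$ may occupy an exponentially small part of $Y$.

## 7 Open and New Directions

### The optimal order

We know of no zonoid with $r(Z)>\sqrt{3n}$. Inequality (2) gives $r(Z)\le\sqrt{3n}$ whenever every $\ell_j\ge1/2$, since $(1-\frac23\ell)^{-1}\le3\ell$ on $[1/2,1]$. When there are many short generators, the first sum in (16) is negligible. A proof of $r(Z)=O(\sqrt n)$ along these lines would need a lower bound for the average of the integrals (19).

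### A power saving

Proposition 3.1 gains a power of $n$. That gain is lost only in the choice of $\delta$, where we need a range of slopes that carries little weight. If for some fixed $c>0$ and $R=n^c$ there is a $\delta\in[n^{-1/2},1]$ with $w(\delta)\le n^{-c}$, then Section 4 gives a power saving in the direction $u$. A version of Proposition 3.1 for the increments $\Delta_j^\pm$, in place of the derivatives $f_j$, would make the choice of $\delta$ unnecessary.

### Intermediate moments

A radius of order $\sqrt n$ would give the sub-Gaussian bound for moments of order $n$ and higher. Whether zonoids satisfy this bound for all moments is a further question. We cannot answer it even for zonotopes with $O(n)$ generators.
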